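\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\CC{\mathcal C}\def\DD{\mathcal D}\def\EE{\mathcal E}\def\HH{\mathcal H}
\def\OO{\mathcal O}\def\PP{\mathcal P}\def\VV{\mathcal V}
\def\va{\mathbf a}\def\vb{\mathbf b}\def\ve{\mathbf e}\def\vs{\mathbf s}
\def\uu{\mathbf u}\def\vv{\mathbf v}\def\ww{\mathbf w}
\def\Db{\mathrm D^b}\def\tH{\widetilde H}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Amp}{Amp}\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pos}{Pos}\DeclareMathOperator{\Bigc}{Big}
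\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[MMP via wall-crossing: a short proof]{MMP for moduli of sheaves on K3 surfaces:\\
a short proof of the Bayer--Macr\`i theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a moduli space of stable objects on a twisted K3 surface, with primitive Mukai
vector $\vv$ of positive square. Bayer and Macr\`i proved that:
\begin{enumerate}
\item varying the stability condition changes $M$ by a birational map that comes from a
derived (anti-)autoequivalence;
\item the stability manifold maps onto the cone of big movable classes of $M$, each chamber
maps onto the ample cone of its moduli space, and every minimal model of $M$ is reached.
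\end{enumerate}
We prove both statements in full generality without classifying the walls of the stability
manifold. We work with central charges whose real part is proportional to the Mukai pairing
with $\vv$. For these, one elementary inequality controls the strictly semistable objects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $(X,\alpha)$ be a complex projective K3 surface with a Brauer class, and let $\vv$ be a
primitive algebraic Mukai vector with $\vv^2>0$. The class $\vv$ divides Bridgeland's manifold
$\Stab^\dag=\Stab^\dag(X,\alpha)$ into chambers. Each chamber $\CC$ has a moduli space $M_\CC$
of stable objects of class $\vv$, which is a projective hyperk\"ahler manifold; Gieseker moduli
spaces for generic polarizations are examples. We also write $M_\sigma=M_\CC$ for
$\sigma\in\CC$. The construction of \cite{BM14a} attaches an ample class to each such $\sigma$,
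and so defines a map
\[ \ell_\CC\colon\CC\to\Amp(M_\CC). \]
In \cite{BM14b}, Bayer and Macr\`i determined how these spaces and maps fit together. The
purpose of this article is to give a short proof of their result.

\subsection*{Birationality and the map to the movable cone}
The following are Theorems 1.1 and 1.2 of \cite{BM14b}, the second being the main theorem of
that paper. We call an open subset \emph{large} if its complement has codimension at least two.

\begin{Thm}\label{thm:birational}
If $\sigma,\tau\in\Stab^\dag$ are generic for $\vv$, then $M_\sigma$ and $M_\tau$ are
birational. In fact, there is an autoequivalence or anti-autoequivalence $\Phi$ of
$\Db(X,\alpha)$ such that $E\mapsto\Phi(E)$ is an isomorphism from a large open subset of
$M_\sigma$ onto a large open subset of $M_\tau$.
\end{Thm}

\begin{Thm}\label{thm:main}
Fix a generic $\sigma\in\Stab^\dag$ and put $M=M_\sigma$. Use the birational maps constructed
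for Theorem \ref{thm:birational} to identify each $\NS(M_\CC)$ with $\NS(M)$.
\begin{enumerate}
\item There is a continuous, piecewise analytic map $\ell\colon\Stab^\dag\to\NS(M)_\R$ whose
restriction to each chamber $\CC$ is $\ell_\CC$.
\item Its image is $\Mov(M)\cap\Bigc(M)$.
\item For generic $\tau$, the birational model of $M$ on which $\ell(\tau)$ is ample is
$M_\tau$. Each smooth projective $K$-trivial birational model of $M$ is one of the $M_\CC$.
\item $\ell(\CC)=\Amp(M_\CC)$ for every chamber $\CC$.
\end{enumerate}
\end{Thm}

The proof also gives the lattice-theoretic description of these cones; see Remark
\ref{rem:cones}.

\subsection*{The argument}
The original proof first classifies all walls in $\Stab^\dag$ \cite[Sections 4--9]{BM14b}. Its
hardest part concerns walls on which a spherical object destabilizes every object of class
$\vv$. We never cross such a wall. Call a stability condition \emph{balanced} if its central
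charge is
\[ Z=-\frac{(\vv,-)}{\vv^2}+i\,(x,-),\qquad x\in\vv^\perp_\R,\quad x^2>0. \]
Every chamber contains a balanced stability condition, and for these each Jordan--H\"older
factor of a semistable object of class $\vv$ pairs positively with $\vv$. Explicit hyperplanes,
which we call \emph{mirrors}, divide the cone of parameters $x$ into the Weyl chambers of a
reflection group (Section \ref{sec:balanced}). Four steps remain.
\begin{itemize}
\item Away from the mirrors, the class $\va$ of a proper Jordan--H\"older factor satisfies
$(\va,\vv-\va)\ge3$. Hence, inside a Weyl chamber, the moduli space changes only in
codimension two (Section \ref{sec:estimate}).
\item By the Torelli theorem for K3 surfaces, a single (anti-)autoequivalence passes from one
Weyl chamber to any other. This proves Theorem \ref{thm:birational} (Section
\ref{sec:birational}).
\item A divisor is contracted at each mirror (Section \ref{sec:mirrors}).
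\item A curve is contracted at each of the remaining walls (Section \ref{sec:flops}).
\end{itemize}
We need no Harder--Narasimhan filtrations in families, no spherical twists, no Uhlenbeck
spaces and no singular symplectic moduli spaces. In exchange, the functor $\Phi$ is less
explicit. We do not reprove the classification of walls \cite[Theorem 5.7]{BM14b}, which is a
separate result of that paper.

\subsection*{Relation to previous work}
No result proved in \cite{BM14b} is used below, but several ideas come from there. Balanced
central charges, and the deformation of the real part in Lemma \ref{lem:balanced}, occur in
\cite[Section 10]{BM14b}, where they are combined with the classification of walls to compute
the image of $\ell$. Our main observation is that using them at the start makes the
classification unnecessary. The three types of mirrors are taken from \cite{BM14b}, as is the
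idea of comparing the moduli of Jordan--H\"older factors with the theorem of Namikawa and
Wierzba. The extensions of \cite{BM14b} to other moduli spaces in \cite{MZ16,NY20} also proceed
by classifying walls.

The use of a Fourier--Mukai transform to turn an isotropic class into the class of a point
follows Minamide, Yanagida and Yoshioka \cite{MYY14}. For abelian surfaces, where there are no
spherical objects, Yoshioka \cite{Yos12} studied walls directly in the positive cone. Lemma
\ref{lem:torelli} is a known form of the derived Torelli theorem \cite{Bri08,HS06,Har12}; we
include its proof. The choice of a minimal class in Section \ref{sec:flops} is a variant of the
parallelogram argument of \cite[Section 9]{BM14b}, and a similar argument for cones of
morphisms appears in \cite[Lemmas 3.5--3.7]{Ouc}. For quiver varieties, our dimension estimate
has a counterpart in the work of Crawley-Boevey \cite{CB01}, and the resulting picture has one
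in \cite{BC20,BCS}.

\subsection*{Notation and conventions}
Functors are derived, and $k(y)$ is the skyscraper sheaf at a point $y$. A class $\uu$ is
\emph{spherical} if $\uu^2=-2$ and \emph{isotropic} if $\uu^2=0$. The phase of a semistable
object of given class is determined modulo $2$. We identify moduli spaces that differ by an
even shift, and use the phase $1$ whenever the central charge is negative real. The
\emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan
factors. As in \cite{BM14b}, $\Mov(M)$ is the convex cone, not necessarily closed, spanned by
the divisors whose stable base locus has codimension at least two.

\section{Review: stability conditions, moduli spaces, hyperk\"ahler varieties}
\label{sec:review}

This section lists the results that we quote. Theorems \ref{thm:bridgeland}--\ref{thm:HK} are
the foundations on which \cite{BM14b} also builds, and we use them, as it does, for twisted K3
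surfaces.

\subsection*{Stability conditions}
Fix a lift $\beta_0\in H^2(X,\Q)$ of $\alpha$. Let $\tH=\tH(X,\alpha)$ be $H^*(X,\Z)$ with the
Mukai pairing and the Hodge structure $\tH^{2,0}=e^{\beta_0}H^{2,0}(X)$. Its integral
$(1,1)$-part $\Lambda$ is an even lattice of signature $(2,\rho)$. The Mukai vector
$\vv(E)=\ch(E)\sqrt{\td X}\in\Lambda$ is formed with the twisted Chern character of
\cite{HS05}; for a twisted bundle, this is the Chern character of a topological bundle of the
same rank. We have $\chi(E,F)=-(\vv(E),\vv(F))$, and a Fourier--Mukai equivalence $\Phi$
induces a Hodge isometry $\Phi_*$.

Stability conditions $\sigma=(Z,\PP)$ are numerical and satisfy the support property. We write
$Z=(\Omega_\sigma,-)$ with $\Omega_\sigma\in\Lambda_\C$. By Serre duality, a stable object $E$
has $\vv(E)^2\ge-2$. We call $\sigma$ \emph{geometric} if all $k(y)$ are stable of the same
phase.

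The vectors in $\Lambda_\C$ whose real and imaginary parts span a positive definite plane form
two connected components. Let $\DD^+$ be the one containing $e^{\beta_0+i\omega}$ for $\omega$
ample. Let $\DD_0^+\subset\DD^+$ be the set of vectors orthogonal to no spherical class.

\begin{Thm}[{\cite[Theorem 1.1, Sections 10--11]{Bri08}, \cite[Section 3.1]{HMS08}}]
\label{thm:bridgeland}
The geometric stability conditions form a nonempty connected open set. Let $\Stab^\dag$ be the
connected component containing it.
\begin{enumerate}
\item The map $\sigma\mapsto\Omega_\sigma$ is a covering $\Stab^\dag\to\DD_0^+$.
\item If $\sigma$ is geometric, the $\mathrm{GL}_2^+(\R)$-orbit of $\Omega_\sigma$ contains a
vector $e^{\beta_0+\beta+i\omega}$ with $\beta,\omega\in\NS(X)_\R$ and $\omega$ ample. Two
geometric stability conditions with the same central charge differ by an even shift.
\item If all $k(y)$ are stable of phase $1$, then every other stable object of phase $1$ is the
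shift $F[1]$ of a locally free twisted sheaf.
\end{enumerate}
\end{Thm}

For a primitive class $\uu$, we call $\sigma$ \emph{generic for $\uu$} if all
$\sigma$-semistable objects of class $\uu$ are stable. We use the wall-and-chamber structure of
\cite[Section 9]{Bri08} in the following form. The generic locus is open and dense, and the set
of stable objects of class $\uu$ is constant on each of its connected components, the
\emph{chambers}. These objects remain semistable on the closure of the chamber. A small
neighborhood of any $\sigma_0$ meets only chambers whose closure contains $\sigma_0$, and a
$\sigma_0$-stable object of class $\uu$ is stable in all of them. When no class is named, we
mean $\vv$.

\subsection*{Moduli spaces}
The next two theorems combine work of Mukai, O'Grady, Huybrechts, Yoshioka, Inaba, Toda, Bayer
and Macr\`i; see \cite{Yos01,Yos06,Ina11,Tod08} and \cite[Theorem 4.1, Sections 6--7]{BM14a}.

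\begin{Thm}\label{thm:moduli}
Let $\sigma\in\Stab^\dag$, and let $0\ne\uu\in\Lambda$ satisfy $\uu^2\ge-2$.
\begin{enumerate}
\item There is a $\sigma$-semistable object of class $\uu$.
\item Stability is open in families. The $\sigma$-stable objects of class $\uu$ form a
$\mathbb G_m$-gerbe over a smooth, possibly empty, algebraic space of finite type and dimension
$\uu^2+2$.
\item Suppose that $\uu$ is primitive and isotropic, and that $\sigma$ is generic for $\uu$.
Then this space is a projective K3 surface $Y$, and the twisted universal family gives an
equivalence $\Db(X,\alpha)\to\Db(Y,\alpha_Y)$ taking the stable objects of class $\uu$ to the
sheaves $k(y)$. In particular, it takes $\sigma$ to a geometric stability condition.
\end{enumerate}
\end{Thm}

Let $V=\vv^\perp\subset\Lambda_\R$, and define
\[ x\colon\Stab^\dag\to V,\qquad x(\sigma)=\Im\frac{-\Omega_\sigma}{(\Omega_\sigma,\vv)}. \]
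This is an open, real analytic map, invariant under the action of $\C$ that rescales central
charges. If $Z(\vv)=-1$, then $\Im Z=(x(\sigma),-)$.

\begin{Thm}\label{thm:HK}
For every chamber $\CC$, the space $M_\CC$ is a projective hyperk\"ahler manifold of dimension
$\vv^2+2$. The Mukai homomorphism $\theta_\CC\colon V\to\NS(M_\CC)_\R$ is a bijective isometry
for the Beauville--Bogomolov form, defined over $\Z$. If $\Gamma\to M_\CC$ is a morphism from a
smooth projective curve, given by a family $\EE$ on $\Gamma\times X$, and $p$ is the projection
to $X$, then
\begin{equation}\label{eq:theta}
\theta_\CC(y).\Gamma=\bigl(y,\vv(p_*\EE)\bigr)\qquad(y\in V).
\end{equation}
The class $\ell_\CC(\sigma):=\theta_\CC(x(\sigma))$ is ample for $\sigma\in\CC$. For
$\sigma\in\overline\CC$ it is nef, and it has degree zero on every curve whose general points
have the same Jordan--H\"older factors with respect to $\sigma$.
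\end{Thm}

We also write $\theta_\sigma=\theta_\CC$ for $\sigma\in\CC$.

\subsection*{Divisors on hyperk\"ahler varieties}
Let $M$ be a projective hyperk\"ahler manifold, and let $\Pos(M)$ be the component of
$\{D\in\NS(M)_\R:(D,D)>0\}$ that contains the ample classes.
\begin{enumerate}[label=(H\arabic*)]
\item A birational map between smooth projective $K$-trivial varieties is an isomorphism on
large open subsets. It therefore identifies their N\'eron--Severi groups, movable cones and big
cones. If it takes some ample class to an ample class, it is an isomorphism.
\item A class of degree zero on every complete curve in a large open subset of $M$ is zero.
Indeed, general complete intersection curves lie in that subset and span $N_1(M)_\R$.
\item $\Mov(M)\cap\Bigc(M)\subset\Pos(M)$. Indeed, movable classes pair nonnegatively with
effective ones \cite[Section 4]{Bou04}. If a movable class $D$ is the sum of an ample class $A$
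and an effective class, then $(D,D)\ge(D,A)\ge(A,A)>0$.
\item A nef rational class $L\in\Pos(M)$ is big by the Fujiki relation, and so semiample by the
base point free theorem. It defines a birational morphism $\pi\colon M\to\overline M$, its
\emph{contraction}, which contracts exactly the curves of $L$-degree zero. Every prime divisor
$D$ satisfies $\dim\pi(D)\ge\dim M-2$, by \cite[Proposition 1.4]{Nam01} and
\cite[Theorem 1.2]{Wie03}.
\item If $\pi$ contracts a divisor $D$, then $L$ is not in the interior of $\Mov(M)$. Indeed,
for any ample real class $A$, the class $L-A$ is negative on curves covering $D$, and so it is
not movable.
\end{enumerate}

\section{Balanced stability conditions}\label{sec:balanced}

The vector $x(\sigma)$ is a nonzero element of a positive definite plane. As $\Stab^\dag$ is
connected, the map $x$ takes values in one component $P$ of $\{y\in V:y^2>0\}$, and
$\theta_\CC(P)=\Pos(M_\CC)$ for every $\CC$. Closures and boundaries of subsets of $P$ are
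taken in $P$.

For $y\in P$, the subspace $y^\perp\subset\Lambda_\R$ has signature $(1,\rho)$, and
$\{\vv,y\}^\perp$ is negative definite. Hence, for $Q\subset P$ compact and $c>0$, the set
\begin{equation}\label{eq:finite}
\{\uu\in\Lambda:\ \uu^2\ge-2,\ |(\uu,\vv)|\le c,\ |(\uu,y)|\le c\text{ for some }y\in Q\}
\end{equation}
is bounded, and so finite.

\begin{Def}
A nonempty set $\uu^\perp\cap P$, with $0\neq\uu\in\Lambda$, is a \emph{numerical wall} if
\[ \uu^2\ge-2\quad\text{and}\quad0\le(\uu,\vv)\le\vv^2/2. \]
It is a \emph{mirror} if $\uu$ is spherical with $(\uu,\vv)=0$, or isotropic with
$(\uu,\vv)\in\{1,2\}$. It is a \emph{Hilbert--Chow mirror} if $\uu$ can be chosen isotropic
with $(\uu,\vv)=1$.

A \emph{cell} is a connected component of the complement in $P$ of all numerical walls. A
\emph{Weyl chamber} is a connected component of the complement of all mirrors. A point
$y\in P$ is \emph{very general} if $y^\perp\cap\Lambda=\Z\vv$.
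\end{Def}

Every mirror is a numerical wall; when $(\uu,\vv)=\vv^2=2$, replace $\uu$ by $\vv-\uu$ to see
this. The numerical walls are locally finite by \eqref{eq:finite}. Cells and Weyl chambers are
therefore open convex cones, locally cut out by finitely many rational inequalities. Very
general points are dense, and each lies in a cell. Let $W\subset\mathrm O(V)$ be the group
generated by the reflections in the mirrors.

\begin{Lem}\label{lem:lift}
Each $g\in W$ has the form $\varepsilon\tilde g|_V$, where $\varepsilon=\pm1$ and $\tilde g$ is
a Hodge isometry of $\tH$ fixing $\vv$.
\end{Lem}

\begin{proof}
It suffices to treat the generators. For a spherical class $\vs\in V$, take
$\tilde g(y)=y+(y,\vs)\vs$ and $\varepsilon=1$. Let $\ww$ be isotropic with
$r=(\ww,\vv)\in\{1,2\}$. The orthogonal projection onto the span of $\vv$ and $\ww$ is
\[ \pr(y)=\frac{(y,\ww)}r\,\vv+\Bigl(\frac{(y,\vv)}r-\frac{\vv^2(y,\ww)}{r^2}\Bigr)\ww. \]
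Since $\vv^2$ is even, $2\pr$ is integral. Take $\tilde g=2\pr-\mathrm{id}$ and
$\varepsilon=-1$.
\end{proof}

Thus $W$ preserves the set of mirrors and the set of very general points. By the theory of
hyperbolic reflection groups \cite[Chapter 5]{VS93}, $W$ acts simply transitively on the Weyl
chambers, and the closure of a Weyl chamber meets each orbit in $P$ exactly once.

\begin{Def}
We call $\sigma\in\Stab^\dag$ \emph{balanced} if $\Omega_\sigma=-\vv/\vv^2+i\,x(\sigma)$.
\end{Def}

For balanced $\sigma$ we have $Z(\vv)=-1$, and
\begin{equation}\label{eq:positive}
(\vv(E),\vv)>0\quad\text{for every $\sigma$-semistable $E$ with phase in }
\bigl(\tfrac12,\tfrac32\bigr).
\end{equation}

\begin{Lem}\label{lem:balanced}
\leavevmode
\begin{enumerate}
\item If $x(\sigma)$ is very general, then $\sigma$ is generic, and its chamber contains a
balanced $\sigma'$ with $x(\sigma')=x(\sigma)$. Every chamber contains such a $\sigma$.
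\item Let $\sigma$ be balanced, with $x(\sigma)$ in a Weyl chamber $K$. Then $\sigma$ belongs
to a continuous family $(\sigma_y)_{y\in K}$ of balanced stability conditions with
$x(\sigma_y)=y$. For each cell $\Delta\subset K$, the $\sigma_y$ with $y\in\Delta$ lie in a
single chamber.
\item The map $x\colon\Stab^\dag\to P$ is surjective.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Put $y=x(\sigma)$. After rescaling, $\Omega_\sigma=h+iy$ with $(h,\vv)=-1$. The projection
of $h$ to $y^\perp$ has positive square and pairs negatively with $\vv$. It thus lies in the
same convex component of the positive vectors of $y^\perp$ as $-\vv/\vv^2$. So the segment
\[ \Omega_t=(1-t)h-t\vv/\vv^2+iy,\qquad 0\le t\le1, \]
lies in $\DD^+$. No spherical class is orthogonal to $y$, so it lies in $\DD_0^+$, and it lifts
to a path from $\sigma$ to a balanced $\sigma'$. Along this path $Z(\vv)=-1$ and $\Im Z=(y,-)$.
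The class of a Jordan--H\"older factor of a semistable object of class $\vv$ is orthogonal to
$y$, hence a positive integer multiple of $\vv$. The object is therefore stable, and the whole
path is generic. The last assertion holds because $x$ is open.

(b) By (a) and the connectedness of $P$, we have $-\vv/\vv^2+iy\in\DD^+$ for all $y\in P$. This
vector lies in $\DD_0^+$ if $y$ is on no mirror. Since $K$ is convex, Theorem
\ref{thm:bridgeland}(a) provides the family. Suppose that there is a strictly
$\sigma_y$-semistable object of class $\vv$. By \eqref{eq:positive}, it has a Jordan--H\"older
factor whose class $\uu$ satisfies $0<(\uu,\vv)\le\vv^2/2$. Also $\uu^2\ge-2$ and $(\uu,y)=0$,
so $y$ lies on a numerical wall. Hence the family is generic over each cell.

(c) Given $y\in P$, choose $h\in y^\perp$ close to $\vv$ and not orthogonal to any of the
countably many spherical classes in $y^\perp$. Any lift of $-h/(h,\vv)+iy\in\DD_0^+$ maps to
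$y$.
\end{proof}

\section{The locus of strictly semistable objects}\label{sec:estimate}

The following inequality takes the place of a case-by-case study of walls.

\begin{Lem}\label{lem:key}
Let $y\in P$, and let $\vv=\va+\vb$ with nonzero $\va,\vb\in\Lambda\cap y^\perp$ such that
$(\va,\vv)\ge0$ and $(\vb,\vv)\ge0$. If $y$ lies on no mirror, then $(\va,\vb)\ge3$. If $y$
lies on no Hilbert--Chow mirror, then $(\va,\vb)\ge2$.
\end{Lem}

\begin{proof}
We have $(\va,\vb)=(\va,\vv)-\va^2$. If $\va^2<0$, this is at least $2$, with equality only
when $\va$ is spherical and orthogonal to $\vv$. If $\va^2=0$, it equals $(\va,\vv)$, which is
nonzero because $\{\vv,y\}^\perp$ is negative definite. In both cases the claims follow from
the definition of mirrors, and the same applies if $\vb^2\le0$.

Otherwise $\va^2,\vb^2\ge2$, and $\va,\vb$ lie in the same component of the positive vectors of
$y^\perp$. They are not proportional, as $\vv$ is primitive. The reverse Cauchy--Schwarz
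inequality gives $(\va,\vb)>\sqrt{\va^2\vb^2}\ge2$.
\end{proof}

\begin{Prop}\label{prop:estimate}
Let $\sigma_0$ lie in the closure of a chamber $\CC$, with $Z_0(\vv)=-1$ and with
$x_0=x(\sigma_0)$ rational. Assume that $(\vv(A),\vv)\ge0$ for every $\sigma_0$-stable object
$A$ of phase $1$. Let $\pi$ be the contraction of $\theta_\CC(x_0)$, and let $N\subset M_\CC$
be the closed set of strictly $\sigma_0$-semistable objects.
\begin{enumerate}
\item If $x_0$ lies on no mirror, then $N$ has codimension at least two.
\item If $x_0$ lies on no Hilbert--Chow mirror, then $\pi$ contracts every prime divisor
contained in $N$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\va_1,\dots,\va_k$, with $k\ge2$, be the classes of the successive factors in a
Jordan--H\"older filtration of some object of $N$. By Theorem \ref{thm:moduli}(b), the
$\sigma_0$-stable objects of class $\va_j$ are the members of a family over a scheme $S_j$ of
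finite type and dimension $\va_j^2+2$. Their iterated extensions are the members of a family
over a scheme $T$ of finite type, with a morphism $q\colon T\to\prod S_j$ that records the
factors. To construct $T$, add one factor at a time: stratify the base into smooth affine pieces
on which all relative $\Ext$ sheaves are locally free, and pass to the total space of the
relative $\Ext^1$.

Replace $T$ by the open subset on which the extension is stable for $\CC$, and let
$f\colon T\to M_\CC$ be the classifying morphism. Objects in one fiber of $q$ have the same
Jordan--H\"older factors. By Theorem \ref{thm:HK}, $\pi\circ f$ is constant on every
irreducible curve in such a fiber, so it takes finitely many values on that fiber. Therefore
\[
\dim\pi(f(T))\le\sum_{j=1}^k(\va_j^2+2)=\vv^2-\sum_{j=1}^k\bigl((\va_j,\vv-\va_j)-2\bigr).
\]
By Lemma \ref{lem:key}, this is at most $\vv^2-2$ in case (a), and at most $\vv^2$ in case (b).
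Countably many constructible sets $\pi(f(T))$ cover $\pi(N)$, so the same bounds hold for
$\dim\pi(N)$. On the other hand, a prime divisor of $M_\CC$ has dimension $\vv^2+1$, and by
(H4) its image has dimension at least $\vv^2$. Both claims follow.
\end{proof}

\begin{Cor}\label{cor:small}
Let $(\sigma_y)_{y\in K}$ be as in Lemma \ref{lem:balanced}(b), and let $y,y'\in K$ lie in
cells. Then $M_{\sigma_y}$ and $M_{\sigma_{y'}}$ contain large open subsets that parametrize
the same objects.
\end{Cor}

\begin{proof}
Two cells in $K$ are joined by a finite chain of cells in which consecutive ones share a facet
inside $K$. So we may assume that the closures of our two cells contain a common rational point
$x_0\in K$. The $\sigma_{x_0}$-stable objects of class $\vv$ form an open subset of both moduli
spaces. It is large in both, by \eqref{eq:positive} and Proposition \ref{prop:estimate}(a).
\end{proof}

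\section{Birationality of wall-crossing}\label{sec:birational}

To compare different Weyl chambers, we use that a stability condition is determined up to
equivalence by its Hodge-theoretic data.

\begin{Lem}\label{lem:torelli}
Let $\sigma\in\Stab^\dag(X,\alpha)$ and $\sigma'\in\Stab^\dag(X',\alpha')$, and let
$\varphi\colon\tH(X,\alpha)\to\tH(X',\alpha')$ be a Hodge isometry with
$\varphi(\Omega_\sigma)=\Omega_{\sigma'}$. Then there is a Fourier--Mukai equivalence $\Phi$
with $\Phi_*=\varphi$ and $\Phi(\sigma)=\sigma'$.
\end{Lem}

\begin{proof}
The isometry $\varphi$ identifies the two domains $\DD_0^+$. By unique path lifting, we may
move $\sigma$ and $\sigma'$ along paths whose central charges correspond under $\varphi$. So we
may assume that $\sigma'$ is geometric and that $\sigma$ is generic for $\varphi^{-1}(0,0,1)$.
After applying the equivalence of Theorem \ref{thm:moduli}(c), we may assume that $\sigma$ is
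geometric too, and that $\varphi$ fixes $\ww=(0,0,1)$.

Now $\varphi$ induces a Hodge isometry between the lattices $\ww^\perp/\Z\ww=H^2$. The vector
$e^{\beta_0+\beta+i\omega}$ of Theorem \ref{thm:bridgeland}(b) is the only isotropic vector in
its orbit that pairs to $-1$ with $\ww$. Hence $\varphi$ takes it to the corresponding vector
for $\sigma'$. Taking imaginary parts, we see that the isometry of $H^2$ takes the ample class
$\omega$ to an ample class. By the global Torelli theorem for K3 surfaces, it comes from an
isomorphism $X\cong X'$, which we use to identify the surfaces.

An isometry that fixes $\ww$ and acts trivially on $\ww^\perp/\Z\ww$ is multiplication by $e^b$
for some $b\in H^2(X,\Z)$. As $\varphi=e^b$ respects the Hodge structures,
$\beta_0+b-\beta_0'$ has type $(1,1)$. So $\alpha$ and $\alpha'$ agree in the Brauer group, and
tensoring with a twisted line bundle gives an equivalence $\Db(X,\alpha)\to\Db(X,\alpha')$. It
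induces a Hodge isometry $e^{b'}$, and thus $b-b'\in\NS(X)$. Composing with the tensor product
by a line bundle of class $b-b'$, we obtain $\Phi$ with $\Phi_*=\varphi$. Finally,
$\Phi(\sigma)$ and $\sigma'$ are geometric with the same central charge, so they agree after an
even shift.
\end{proof}

The functor $\mathbb D=\mathbf R\mathcal Hom(-,\OO_X)[2]$ is an anti-equivalence from
$\Db(X,\alpha)$ to $\Db(X,\alpha^{-1})$. With the lift $-\beta_0$ on the target, it induces the
Hodge isometry $\mathbb D_*(r,c,d)=(r,-c,d)$. It takes $\sigma=(Z,\PP)$ to a stability
condition $\mathbb D(\sigma)$, with slicing $\phi\mapsto\mathbb D(\PP(2-\phi))$ and with
$\Omega_{\mathbb D(\sigma)}=\mathbb D_*\overline{\Omega_\sigma}$. Since $\mathbb D$ fixes each
$k(y)$, it preserves geometric stability conditions, and hence the components $\Stab^\dag$.

The next statement contains Theorem \ref{thm:birational}, by Lemma \ref{lem:balanced}(a).

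\begin{Prop}\label{prop:birational}
Suppose that $x(\sigma)$ and $x(\tau)$ are very general, and let $g\in W$ take the Weyl chamber
of $x(\sigma)$ to that of $x(\tau)$. Then some (anti-)autoequivalence $\Phi$ induces an
isomorphism between large open subsets of $M_\sigma$ and $M_\tau$, and the resulting birational
map $f\colon M_\sigma\dashrightarrow M_\tau$ satisfies
\begin{equation}\label{eq:compatible}
f^*\circ\theta_\tau\circ g=\theta_\sigma.
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{lem:balanced}(a), we may assume that $\sigma$ and $\tau$ are balanced. Let
$\sigma'$ be the member of the family $(\sigma_y)$ through $\sigma$ that lies over the very
general point $g^{-1}x(\tau)$. Write $g=\varepsilon\tilde g|_V$ as in Lemma \ref{lem:lift}.

If $\varepsilon=1$, then $\tilde g(\Omega_{\sigma'})=\Omega_\tau$, and we apply Lemma
\ref{lem:torelli} to $\sigma'$, $\tau$ and $\tilde g$. If $\varepsilon=-1$, then
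$\tilde g(\overline{\Omega_{\sigma'}})=\Omega_\tau$; we apply the lemma to
$\mathbb D(\sigma')$, $\tau$ and $\tilde g\circ\mathbb D_*^{-1}$, and compose with $\mathbb D$.
Either way we obtain $\Phi$ with $\Phi_*=\tilde g$ and $\Phi(\sigma')=\tau$. It induces an
isomorphism $M_{\sigma'}\cong M_\tau$. By Corollary \ref{cor:small}, $M_\sigma$ and
$M_{\sigma'}$ share a large open subset $U$. This proves the first claim.

Let $\EE$ be a family of objects of $U$ over a smooth projective curve $\Gamma$, and let $\EE'$
be the family obtained by applying $\Phi$ fiberwise. Fourier--Mukai equivalences commute with
$p_*$, while Grothendieck duality gives
$(p_*\EE)^\vee\cong p_*(\EE^\vee\otimes\omega_\Gamma)[1]$. Tensoring with $\omega_\Gamma$
changes the class of the pushforward by a multiple of the class of a fiber. Hence
\[ \vv(p_*\EE')\equiv\varepsilon\tilde g\bigl(\vv(p_*\EE)\bigr)\pmod{\Z\vv}. \]
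By \eqref{eq:theta}, the classes $f^*\theta_\tau(gy)$ and $\theta_\sigma(y)$ have the same
degree on $\Gamma$, for every $y\in V$. By (H2) they are equal.
\end{proof}

\section{Mirrors give divisorial contractions}\label{sec:mirrors}

\begin{Prop}\label{prop:mirror}
Let $x_0\in P$ be a rational point that lies on a mirror and on no other numerical wall. Then
there exist $\tau\in\Stab^\dag$, with $x(\tau)$ very general and arbitrarily close to $x_0$,
such that $\theta_\tau(x_0)$ is nef and its contraction contracts a divisor.
\end{Prop}

For a Hilbert--Chow mirror, we will identify the moduli space with a Hilbert scheme. For the
other mirrors we do not construct the divisor. Instead, we show that a nonzero divisor class
has degree zero on all complete curves of objects that stay stable on the mirror.

\begin{proof}
Let $\HH\subset\Lambda$ be the lattice of classes orthogonal to the mirror. It has signature
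$(1,1)$, and it contains $\vv$ and every class that defines a numerical wall through $x_0$. Let
$\ve$ generate $\HH\cap V$. If $\ve$ is spherical, put $\vs=\pm\ve$; the sign matters only in
Step 2. Otherwise put $\vs=0$.

\medskip\noindent\textbf{Step 1.} \emph{A stability condition over $x_0$.}
Let
\[ \Omega_0=\frac{-\vv+\vs/3}{\vv^2}+ix_0. \]
It lies in $\DD^+$, as we see by scaling $\vs$ to zero. Let $0\ne\uu\in\Lambda\cap x_0^\perp$
with $\uu^2\ge-2$. If $(\uu,\vv)=0$, then $\uu$ is spherical and defines a mirror through
$x_0$, so $\uu=\pm\vs$. If $(\uu,\vv)\ne0$, then the Cauchy--Schwarz inequality in the negative
definite space $\{\vv,x_0\}^\perp$ gives
\[ (\uu,\vs)^2\le2\Bigl(2+\frac{(\uu,\vv)^2}{\vv^2}\Bigr)<9\,(\uu,\vv)^2, \]
so $(\Omega_0,\uu)$ has the sign of $-(\uu,\vv)$. It follows that $\Omega_0\in\DD_0^+$. Choose
$\sigma_0\in\Stab^\dag$ over $\Omega_0$. Then $Z_0(\vv)=-1$, $x(\sigma_0)=x_0$, and
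\begin{equation}\label{eq:factors}
\text{the class $\uu$ of a $\sigma_0$-stable object of phase $1$ has $(\uu,\vv)>0$ or
$\uu=\vs$.}
\end{equation}
We take $\tau$ close to $\sigma_0$, with $Z_\tau(\vv)=-1$ and $x(\tau)$ very general. Then
$\sigma_0$ lies in the closure of the chamber of $\tau$, so $\theta_\tau(x_0)$ is nef.

\medskip\noindent\textbf{Step 2.} \emph{Hilbert--Chow mirrors.}
Suppose that $\ww\in\HH$ is isotropic with $(\ww,\vv)=1$. Note that $(\ve,\ww)\ne0$. If $\ve$
is spherical, choose the sign so that $(\vs,\ww)>0$. By \eqref{eq:factors}, a strictly
$\sigma_0$-semistable object of class $\ww$ would have $k\ge1$ factors of class $\vs\neq0$ and
one factor of class $\ww-k\vs$. This is impossible, as $(\ww-k\vs)^2=-2k(\vs,\ww)-2k^2<-2$. So
$\sigma_0$ is generic for $\ww$. By Theorem \ref{thm:moduli}(c), after changing $(X,\alpha)$ we
may assume that $\ww=(0,0,1)$ and that all $k(y)$ are $\sigma_0$-stable of phase $1$.

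Choose $\tau$ with $(\ww,x(\tau))>0$, so that all $k(y)$ are $\tau$-stable of phase less than
$1$. An object $E\in M_\tau$ is $\sigma_0$-semistable of phase $1$. By Theorem
\ref{thm:bridgeland}(c), its only cohomology sheaves are a torsion-free sheaf in degree $-1$
and a sheaf of finite length in degree $0$. The latter vanishes, because $\Hom(E,k(y))=0$ for
all $y$ by $\tau$-stability. So $E[-1]$ is a torsion-free sheaf of rank $(\vv,\ww)=1$.

It follows that $E=L\otimes I_\xi[1]$, where $L$ is a twisted line bundle determined by $\vv$,
and $\xi\subset X$ is a subscheme of some finite length $n$. From $\vv=n\ww-\vv(L)$ we get
$\vv^2=2n-2$, so $n\ge2$. The resulting injective morphism $M_\tau\to\Hilb^n(X)$ between smooth
projective varieties of dimension $2n$ is an isomorphism. For a curve in a fiber of the
Hilbert--Chow morphism, the subschemes $\xi$ have fixed support. Thus $\vv(p_*\EE)$ lies in
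$\Z\vv(L)+\Z\ww\subset\HH$, and $\theta_\tau(x_0)$ has degree zero on the curve by
\eqref{eq:theta}. Such curves cover the divisor of nonreduced subschemes.

\medskip\noindent\textbf{Step 3.} \emph{Reduction for the other mirrors.}
From now on the mirror is not a Hilbert--Chow mirror. Suppose that no divisor is contracted. By
\eqref{eq:factors} and Proposition \ref{prop:estimate}(b), the $\sigma_0$-stable objects form a
large open subset of $M_\tau$. Let $\EE$ be any family of such objects over a smooth projective
curve $\Gamma$. We will show that
\begin{equation}\label{eq:vanishing}
\bigl(\ve,\vv(p_*\EE)\bigr)=0.
\end{equation}
By \eqref{eq:theta} and (H2), this gives $\theta_\tau(\ve)=0$, which contradicts the
injectivity of $\theta_\tau$.

\medskip\noindent\textbf{Step 4.} \emph{Proof of \eqref{eq:vanishing} when $\ve$ is spherical.}
Let $S$ be a $\sigma_0$-semistable object of class $\vs$ and phase $1$. It is stable by
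\eqref{eq:factors}. For $t\in\Gamma$, the objects $S$ and $\EE_t$ are stable of the same phase
and not isomorphic. With Serre duality, this gives $\Ext^j(S,\EE_t)=0$ for $j\ne1$. Since
$\chi(S,\EE_t)=-(\vs,\vv)=0$, the group $\Ext^1$ vanishes too. By base change,
$\mathbf R\!\Hom(S,p_*\EE)=0$, which proves \eqref{eq:vanishing}.

\medskip\noindent\textbf{Step 5.} \emph{Proof of \eqref{eq:vanishing} when $\ve$ is not
spherical.}
Now $\vs=0$, and the mirror is defined by a primitive isotropic class $\ww$ with $(\ww,\vv)=2$.
We claim that $\sigma_0$ is generic for $\ww$. Otherwise, by \eqref{eq:factors}, we have
$\ww=\uu_1+\uu_2$ for classes $\uu_j$ of stable objects with $(\uu_j,\vv)=1$. Each $\uu_j$
defines a numerical wall through $x_0$, so it lies in $\HH$, and $\uu_j^2\,\vv^2\le1$. As the
mirror is not a Hilbert--Chow mirror, $\uu_j^2=-2$. Then $\uu_1-\uu_2\in\HH$ is orthogonal to
both $\vv$ and $\ww$, so $\uu_1=\uu_2$. This contradicts the primitivity of $\ww$.

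As in Step 2, we may therefore assume that $\ww=(0,0,1)$ and that all $k(y)$ are
$\sigma_0$-stable of phase $1$. By Theorem \ref{thm:bridgeland}(c), $\EE=\VV[1]$ for a twisted
vector bundle $\VV$ of rank two on $\Gamma\times X$. If $z_1,z_2$ are its Chern roots, then
$\ch(\VV)=e^{(z_1+z_2)/2}\cdot2\cosh\frac{z_1-z_2}2$, and the second factor has components only
in $H^0$ and $H^4$. Let $\eta\in H^2(\Gamma)$ be the class of a point. Since $X$ has no odd
cohomology, we can write
\[ \ch(\VV)\td(\Gamma)=e^{c}\,(1+\lambda\eta)\,(2+\kappa+\gamma\eta) \]
with $c,\gamma\in H^2(X,\Q)$, $\kappa\in H^4(X,\Q)$ and $\lambda\in\Q$. Restriction to a fiber
and Grothendieck--Riemann--Roch give
\[ -\vv=e^c(2+\kappa)\sqrt{\td X},\qquad \vv(p_*\VV)=-\lambda\vv+e^c\gamma. \]
Both $\vv$ and $\ww$ lie in $e^c(H^0\oplus H^4)$, so $\ve$ does too. Multiplication by $e^c$ is
an isometry, so $\ve$ is orthogonal to $e^c\gamma$. It is also orthogonal to $\vv$, and
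\eqref{eq:vanishing} follows.
\end{proof}

\section{Flopping walls}\label{sec:flops}

It remains to see that an ample cone cannot extend across a numerical wall inside a Weyl
chamber.

\begin{Prop}\label{prop:curve}
Let $(\sigma_y)_{y\in K}$ be as in Lemma \ref{lem:balanced}(b). Let $\Delta\subset K$ be a
cell, and let $\CC$ be the chamber containing the $\sigma_y$ with $y\in\Delta$. If
$x_0\in K\cap\partial\Delta$, then $\theta_\CC(x_0)$ has degree zero on some rational curve in
$M_\CC$.
\end{Prop}

\begin{proof}
Consider the set
\[ \Sigma=\{\uu\in\Lambda:\ \uu^2\ge-2,\ (\vv-\uu)^2\ge-2,\ 0<(\uu,\vv)<\vv^2\}. \]
It is invariant under $\uu\mapsto\vv-\uu$, and it contains every $\uu$ with $\uu^2\ge-2$ and
$0<(\uu,\vv)\le\vv^2/2$. No element of $\Sigma$ is orthogonal to a point of $\Delta$. Some
element is orthogonal to $x_0$, because $x_0$ lies on a numerical wall but on no mirror.

Take $y\in\Delta$ sufficiently close to $x_0$. By \eqref{eq:finite}, the function $|(\uu,y)|$
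attains a minimum $\delta>0$ on $\Sigma$, at a class $\va$ orthogonal to $x_0$. Put
$\vb=\vv-\va$. Exchanging $\va$ and $\vb$ if necessary, we have $(\va,y)=\delta=-(\vb,y)$.

We work with $\sigma_y=(Z,\PP)$. By Theorem \ref{thm:moduli}(a), there are semistable objects
$A$ and $B$ of classes $\va$ and $\vb$, with phases
\[ \tfrac12<\phi(A)<1<\phi(B)<\tfrac32. \]
These inequalities and Serre duality give $\Ext^j(B,A)=0$ for $j\ne1,2$. Hence
$\dim\Ext^1(B,A)\ge(\va,\vb)\ge3$, by Lemma \ref{lem:key} applied at $x_0$.

We claim that every nonsplit extension $A\to E\to B$ is stable. Its class is a nonzero morphism
$\psi\colon B[-1]\to A$ in the heart $\PP((0,1])$, between objects with $\Im Z=\delta$. The
cohomology objects of $E$ for this heart are $\ker\psi$ and $\coker\psi$. As $\im\psi$ is a
nonzero subobject of $A$ and $\phi(A)<1$, we have $\Im Z(\im\psi)>0$. So
\[ \Im Z(\ker\psi)=\Im Z(\coker\psi)<\delta. \]
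Consequently, the class $\uu$ of every stable factor of $E$ satisfies $|(\uu,y)|<\delta$. The
phases of these factors lie between $\phi(A)$ and $\phi(B)$, so $(\uu,\vv)>0$ by
\eqref{eq:positive}. If there were at least two factors, one of them would have
$(\uu,\vv)\le\vv^2/2$. Its class would lie in $\Sigma$, against the minimality of $\delta$.
This proves the claim.

A two-dimensional subspace of $\Ext^1(B,A)$ now defines a family of stable objects
\[ \OO_{\mathbb P^1}(1)\boxtimes A\to\EE\to\OO_{\mathbb P^1}\boxtimes B, \]
with $\vv(p_*\EE)=2\va+\vb=\vv+\va$. By \eqref{eq:theta}, the class $\theta_\CC(y)$ has degree
$\delta\ne0$ on $\mathbb P^1$, so the morphism $\mathbb P^1\to M_\CC$ is not constant. The
class $\theta_\CC(x_0)$ has degree $(x_0,\va)=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{Prop}\label{prop:cones}
Let $\CC$ be a chamber, and let $\sigma\in\CC$ be balanced with $x(\sigma)$ very general. Let
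$\Delta$ and $K$ be the cell and the Weyl chamber containing $x(\sigma)$. Then
\[
\Mov(M_\CC)\cap\Bigc(M_\CC)=\theta_\CC(\overline K),\qquad
\Amp(M_\CC)=\theta_\CC(\Delta),\qquad x(\CC)=\Delta.
\]
\end{Prop}

\begin{proof}
Let $G\subset V$ be the preimage of $\Mov(M_\CC)\cap\Bigc(M_\CC)$ under $\theta_\CC$. It is a
convex cone, contained in $P$ by (H3). Let $(\sigma_y)_{y\in K}$ be the family through
$\sigma$.

We first show $\overline K\subset G$. A point of $\overline K$ lies in the closure of some cell
$\Delta'\subset K$, and it is a convex combination of rational points of $\overline{\Delta'}$.
Let $\tau=\sigma_y$ for a very general $y\in\Delta'$. By Lemma \ref{lem:balanced}(b) and
Theorem \ref{thm:HK}, $\theta_\tau(\Delta')$ consists of ample classes. So the rational points
of $\overline{\Delta'}$ give nef classes on $M_\tau$, which are big and semiample by (H4). By
Proposition \ref{prop:birational} with $g=1$, and by (H1), these points lie in $G$.

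Suppose that $G\ne\overline K$. By convexity, the interior of $G$ meets $\partial K$. It then
contains a rational point $x_0\in\partial K$ that lies on a mirror and on no other numerical
wall. Take $\tau$ as in Proposition \ref{prop:mirror}. The point $x(\tau)$ lies in $gK$, where
$g$ is the identity or the reflection in this mirror. In both cases $gx_0=x_0$. By
\eqref{eq:compatible}, $\theta_\tau(x_0)$ lies in the interior of $\Mov(M_\tau)$, which
contradicts (H5). Thus $G=\overline K$.

The ample cone is open and contained in $\theta_\CC(G)$. Together with Lemma
\ref{lem:balanced}(b) and Theorem \ref{thm:HK}, this gives
\[ \Delta\subset x(\CC)\subset\theta_\CC^{-1}\bigl(\Amp(M_\CC)\bigr)\subset K. \]
The third set is connected, and it does not meet $\partial\Delta$ by Proposition
\ref{prop:curve}. So it equals $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:balanced}(a) and Proposition \ref{prop:cones}, $x$ maps every chamber onto a
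cell. Let $K$ be the Weyl chamber containing $x(\sigma)$. Let $r\colon P\to\overline K$ send a
point to the unique point of its $W$-orbit in $\overline K$. The closed sets $g\overline K$
form a locally finite cover of $P$, and $r=g^{-1}$ on $g\overline K$. So $r$ is continuous and
piecewise linear. Define
\begin{equation}\label{eq:ell}
\ell=\theta_\sigma\circ r\circ x.
\end{equation}

For a chamber $\CC$, let $g\in W$ be the unique element with $x(\CC)\subset gK$, and let
$f\colon M\dashrightarrow M_\CC$ be given by Proposition \ref{prop:birational}. By
\eqref{eq:compatible}, the identification $f^*$ of N\'eron--Severi groups does not depend on
any choices, and for $\tau\in\CC$ we have
\[ f^*\ell_\CC(\tau)=f^*\theta_\CC(x(\tau))=\theta_\sigma(g^{-1}x(\tau))=\ell(\tau). \]
This proves (a). By Lemma \ref{lem:balanced}(c), the image of $\ell$ is
$\theta_\sigma(\overline K)$. So Proposition \ref{prop:cones} gives (b), and it also gives (d).

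For generic $\tau$, the class $\ell(\tau)$ is ample on $M_\tau$, and by (H1) this determines
the model. Let $M'$ be any smooth projective $K$-trivial birational model of $M$. By (H1), its
ample cone is an open subset of $\Mov(M)\cap\Bigc(M)$. By (a), (b) and the density of the
generic locus, it contains $\ell(\tau)$ for some generic $\tau$. Then $M'\cong M_\tau$, again
by (H1). This proves (c).
\end{proof}

\begin{Rem}\label{rem:cones}
Proposition \ref{prop:cones} contains the description of the nef cone in
\cite[Theorem 12.1]{BM14b}, and that of the big movable classes in \cite[Theorem 12.3]{BM14b}.
By work of Markman \cite[Section 6]{Mar11}, the cone of big movable classes is also a
fundamental chamber for the group generated by reflections in prime exceptional divisors. Each
of the two reflection groups is generated by the reflections in the facets of this chamber, so
$\theta_\sigma$ identifies Markman's group with $W$. Thus \eqref{eq:ell} is the formula of
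\cite[Theorem 10.2]{BM14b}, and our map $\ell$ is the one constructed by Bayer and Macr\`i.
\end{Rem}

\begin{thebibliography}{MYY14}

\bibitem[BM14a]{BM14a} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of
Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014); arXiv:1203.4613.

\bibitem[BM14b]{BM14b} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via
wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198}
(2014); arXiv:1301.6968.

\bibitem[BC20]{BC20} G.~Bellamy and A.~Craw, \emph{Birational geometry of symplectic quotient
singularities}, Invent. Math. \textbf{222} (2020); arXiv:1811.09979.

\bibitem[BCS]{BCS} G.~Bellamy, A.~Craw and T.~Schedler, \emph{Birational geometry of quiver
varieties and other GIT quotients}, arXiv:2212.09623.

\bibitem[Bou04]{Bou04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex
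manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J.
\textbf{141} (2008).

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of
quivers}, Compositio Math. \textbf{126} (2001).

\bibitem[Har12]{Har12} H.~Hartmann, \emph{Cusps of the K\"ahler moduli space and stability
conditions on K3 surfaces}, Math. Ann. \textbf{354} (2012).

\bibitem[HMS08]{HMS08} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions
for generic K3 categories}, Compos. Math. \textbf{144} (2008).

\bibitem[HS05]{HS05} D.~Huybrechts and P.~Stellari, \emph{Equivalences of twisted K3 surfaces},
Math. Ann. \textbf{332} (2005).

\bibitem[HS06]{HS06} D.~Huybrechts and P.~Stellari, \emph{Proof of C\u ald\u araru's
conjecture}, Adv. Stud. Pure Math. \textbf{45} (2006).

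\bibitem[Ina11]{Ina11} M.~Inaba, \emph{Smoothness of the moduli space of complexes of coherent
sheaves on an abelian or a projective K3 surface}, Adv. Math. \textbf{227} (2011).

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math.
\textbf{8} (2011).

\bibitem[MZ16]{MZ16} C.~Meachan and Z.~Zhang, \emph{Birational geometry of singular moduli
spaces of O'Grady type}, Adv. Math. \textbf{296} (2016).

\bibitem[MYY14]{MYY14} H.~Minamide, S.~Yanagida and K.~Yoshioka, \emph{Some moduli spaces of
Bridgeland's stability conditions}, Int. Math. Res. Not. (2014).

\bibitem[Nam01]{Nam01} Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds},
Math. Ann. \textbf{319} (2001).

\bibitem[NY20]{NY20} H.~Nuer and K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of
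stable sheaves on an Enriques surface}, Adv. Math. \textbf{372} (2020).

\bibitem[Ouc]{Ouc} G.~Ouchi, \emph{Connected components of spaces of stability conditions on
twisted K3 surfaces}, arXiv:2612.44494.

\bibitem[Tod08]{Tod08} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3
surfaces}, Adv. Math. \textbf{217} (2008).

\bibitem[VS93]{VS93} E.~B.~Vinberg and O.~V.~Shvartsman, \emph{Discrete groups of motions of
spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. \textbf{29}, Springer
(1993).

\bibitem[Wie03]{Wie03} J.~Wierzba, \emph{Contractions of symplectic varieties}, J. Algebraic
Geom. \textbf{12} (2003).

\bibitem[Yos01]{Yos01} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. \textbf{321} (2001).

\bibitem[Yos06]{Yos06} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective
variety}, Adv. Stud. Pure Math. \textbf{45} (2006).

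\bibitem[Yos12]{Yos12} K.~Yoshioka, \emph{Bridgeland's stability and the positive cone of the
moduli spaces of stable objects on an abelian surface}, arXiv:1206.4838.

\end{thebibliography}

\end{document}
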